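\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Sh}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bK}{\mathbf K}
\newcommand{\bE}{\mathbf E}
\newcommand{\bA}{\mathbf A}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\ee}{\mathsf e}
\newcommand{\ff}{\mathsf f}
\newcommand{\ts}{\mathsf t}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}

\title{Gauss Coordinates and Composed Currents\\ for the Yangian Doubles of All Finite Types}
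\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be any complex simple Lie algebra and $V$ any finite-dimensional module over its Yangian. We express the triangular Gauss factors of the $T$-operators with auxiliary space $V$ as projections of composed currents. Such formulas were known for the vector representations of the classical series. For irreducible $V$ the composed currents are given by an explicit residue formula. Each of them reduces to a single product of shifted simple root currents for the minuscule modules, the vector representations and the smallest modules of types $G_2$ and $F_4$. So does the right-upper one in type $E_8$.
\end{abstract}

\section{Introduction}

In the nested Bethe ansatz two descriptions of the Yangian double are used together. The monodromy matrix is a $T$-operator, while the off-shell Bethe vectors are projections of products of Drinfeld currents \cite{EKP,HLPRS}. In order to act with the first on the second, one needs the Gauss coordinates of the $T$-operator in terms of the currents. For the coordinates attached to simple roots this is the Ding--Frenkel formula \cite{DF,JYL}.

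The other coordinates are projections of \emph{composed currents}. In type $A$ this was shown in \cite{KPT,HLPRS}. Liashyk and Pakuliak \cite[Proposition 5.1]{LP} proved it for the Yangian doubles of types $A$, $B$, $C$, $D$, with the vector representation as auxiliary space. They later treated non-exceptional quantum loop algebras \cite{LP2,LP3}, and the result enters the construction of Bethe vectors in \cite{LPR1}. These proofs start from an explicit $R$-matrix. The exceptional types were left open in \cite[Section 1]{LPR2}. Recently the Gauss coordinates of the $7\times7$ $T$-operator of $Y(\g_2)$ were described by means of screening operators \cite{LPR3}.

There are also type-independent results on the triangular factors of the universal $R$-matrix. For Yangians these factors are constructed recursively in \cite{GTLW}, and Zhang \cite{Z} writes them as conjugates of Theta series, which are defined through the coproduct. For quantum affine algebras they are projections of the canonical element of the current pairing \cite{DKP2,EKP}, for which integral presentations are studied in \cite{DK,DKP1}. To our knowledge, the matrix entries have not been identified with composed currents for a general auxiliary space.

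Our aim is to remove both restrictions in \cite{LP}, on the Lie algebra and on the auxiliary space. Theorem~\ref{main} gives the projection formulas for every simple $\g$ and every finite-dimensional $V$. Theorems~\ref{residue} and~\ref{path} compute the composed currents which occur in them. Corollary~\ref{list} contains the formulas of \cite{LP} and their exact analogues for the spinor modules and for $G_2$, $F_4$, $E_6$, $E_7$.

Several ingredients are borrowed. The view of Gauss factors as solutions of a factorization problem comes from \cite{KLP,DKP2,EKP}. The link between products of currents and shuffle algebras is due to Enriquez \cite{E}, and composed currents are treated as specializations of shuffle elements in \cite{NT}. Residue descriptions of highest weight modules appear in \cite{N}, and commutators with zero modes are a standard tool of the Bethe ansatz, see \cite{LPR0}. The new step is to show that the composed currents and the ratio of the two Gauss factors obey one zero-mode recursion, which has a unique solution. No explicit $R$-matrix is needed.

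Section~\ref{s2} introduces the Yangian double and its $T$-operators, Section~\ref{s3} the Gauss coordinates, and Section~\ref{s4} the completion and the projections. The main results are stated in Section~\ref{s5}. Theorem~\ref{main} is proved in Appendix~\ref{ApA} and the explicit formulas in Appendix~\ref{ApB}.

\section{The Yangian double and its $T$-operators}\label{s2}

Let $\alpha_i$, $i\in I$, be the simple roots of $\g$, with $(\alpha,\alpha)=2$ for short roots. Put
\[
d_{ij}=\frac{(\alpha_i,\alpha_j)}2,\qquad g_{ij}(z)=\frac{z-d_{ij}}{z+d_{ij}} .
\]
Let $\rho$ be the Cartan element with $\alpha_i(\rho)=1$ for all $i$. Its eigenvalues are called \emph{heights}. For each positive root $\beta$ choose root vectors with $(e_\beta,f_\beta)=1$.

\subsection{Currents}

The Yangian double $\D=\D Y(\g)$ is the $c$-adically complete $\CC[[c]]$-algebra generated by $x^+_{i,r}=e_{i,r}$, $x^-_{i,r}=f_{i,r}$ and $h_{i,r}$, where $i\in I$, $r\in\mathbb Z$, subject to the Serre relations and
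\begin{gather}
[h_{i,r},h_{j,s}]=0,\qquad [h_{i,0},x^\pm_{j,s}]=\pm2d_{ij}x^\pm_{j,s},\qquad [e_{i,r},f_{j,s}]=\delta_{ij}h_{i,r+s},\nonumber\\
[y_{i,r+1},x^\pm_{j,s}]-[y_{i,r},x^\pm_{j,s+1}]=\pm c\,d_{ij}\big(y_{i,r}x^\pm_{j,s}+x^\pm_{j,s}y_{i,r}\big),\qquad y=h,\ x^\pm .\label{rel}
\end{gather}
It is graded by the mode number, with $\deg c=1$. The zero modes $e_i=e_{i,0}$, $f_i=f_{i,0}$ generate $\g$. The nonnegative modes generate over $\CC[c]$ the Yangian $Y=\bigoplus_{k\ge0}Y_k$, a free $\CC[c]$-module. Put
\begin{align*}
F^+_i(u)&=c\sum_{r\ge0}f_{i,r}u^{-r-1},& K^+_i(u)&=1+c\sum_{r\ge0}h_{i,r}u^{-r-1},\\
F^-_i(u)&=-c\sum_{r<0}f_{i,r}u^{-r-1},& K^-_i(u)&=1-c\sum_{r<0}h_{i,r}u^{-r-1},
\end{align*}
and $F_i=F_i^+-F_i^-$. The relations give
\begin{gather}
(u-v+cd_{ij})\,G_i(u)F_j(v)=(u-v-cd_{ij})\,F_j(v)G_i(u),\qquad G=F,\ K^+,\ K^-,\label{exch}\\
[e_i,F^\pm_j(u)]=\delta_{ij}\big(K^\pm_i(u)-1\big).\label{eF}
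\end{gather}
Let $\omega$ be the anti-involution of $\D$ which exchanges $e_{i,r}$ with $f_{i,r}$ and fixes $h_{i,r}$. Put $E_i(u)=\omega(F_i(u))$.

Write $\rho=\sum_i n_ih_{i,0}$ and set $\ts=\sum_in_i(h_{i,1}-\frac c2h_{i,0}^2)$. Then $[\ts,x^\pm_{i,r}]=\pm x^\pm_{i,r+1}$. For the standard coproduct the elements of $\g$ are primitive and (see \cite{GTLW})
\[
\Delta(\ts)=\ts\otimes1+1\otimes\ts-c\sum_{\beta>0}\beta(\rho)\,f_\beta\otimes e_\beta .
\]

We use the following results of Wendlandt \cite{W1,W2}. The algebra $\D$ is a topologically free graded Hopf algebra, namely the restricted quantum double of the Yangian. It contains two graded topologically free subalgebras: the completion $\X^+$ of $Y$ and the dual Yangian $\X^-$. Modulo $c$, the inclusions $\X^+\subset\D\supset\X^-$ become
\[
U(\g[\tau])\subset U(\g[\tau^{\pm1}])\supset U(\tau^{-1}\g[\tau^{-1}]).
\]
By the Poincar\'e--Birkhoff--Witt theorem, multiplication therefore gives isomorphisms
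\begin{equation}\label{fact}
\X^-\widehat\otimes\,\X^+\cong\D\cong\X^+\widehat\otimes\,\X^- .
\end{equation}
The counit is denoted by $\varepsilon$.

\subsection{$T$-operators}

Fix a finite-dimensional representation $(V,\pi)$ of $Y/(c-1)Y$. For $p=\sum_rp_rz^r\in\CC[z]$ put $\ee_i[p]=\sum_rp_r\pi(e_{i,r})$, and define $\ff_i[p]$ and $\mathsf h_i[p]$ likewise. The series
\[
\ff_i(z)=\sum_{r\ge0}\pi(f_{i,r})z^{-r-1}=(z+\ad\pi(\ts))^{-1}\pi(f_i),\qquad \psi_i(z)=1+[\pi(e_i),\ff_i(z)]
\]
are rational functions. There is a homomorphism $\pi_u\colon Y\to\End V[u,c]$ which sends $e_{i,r}$ to $\ee_i[(u+cz)^r]$, and similarly for $f_{i,r}$, $h_{i,r}$.

Let $\mathcal R(u)$ be Drinfeld's universal $R$-matrix in the conventions of \cite{GTLW}, and let $\mathbf R$ be the universal $R$-matrix of $\D$ from \cite{W2}. The latter has the form $1+\sum_ay_a\otimes y^a$, where $y^a\in\X^-\cap\ker\varepsilon$ and the $y_a\in cY$ are homogeneous, with finitely many in each degree. The $T$-operators are
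\[
T^+(u)=(\pi_0\otimes\mathrm{id})\,\mathcal R(u),\qquad T^-(u)=(\pi_u\otimes\mathrm{id})\,\mathbf R .
\]
They satisfy
\begin{equation}\label{T1}
T^+\in1+\End V\otimes\prod_{k\ge1}Y_ku^{-k},\qquad T^-\in1+c\End V\otimes\X^-[[u]],\qquad\varepsilon(T^\pm)=1 .
\end{equation}
Both $R$-matrices conjugate $\Delta$ to the opposite coproduct. For $x\in\g$ and for $\ts$ this reads
\begin{gather}
[\pi(x)+x,\,T^\pm]=0,\label{T2}\\
(\Theta-c\,r_+)\,T^\pm=T^\pm\,(\Theta-c\,r_-),\label{T3}
\end{gather}
where tensor signs are omitted and
\[
\Theta=u\,\pi(\rho)+c\,\pi(\ts)+\ts,\qquad r_+=\sum_{\beta>0}\beta(\rho)\,\pi(e_\beta)f_\beta,\qquad r_-=\sum_{\beta>0}\beta(\rho)\,\pi(f_\beta)e_\beta .
\]
Our proofs use only the properties \eqref{T1}--\eqref{T3} of the $T$-operators.

\section{Gauss coordinates and the simple root currents}\label{s3}

We say that a matrix has \emph{level} $m$ if it raises heights in $V$ by $m$. By \eqref{T1} there is a unique block decomposition
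\[
T^\pm(u)=\bF^\pm(u)\,\bK^\pm(u)\,\bE^\pm(u)
\]
in which $\bF^\pm-1$, $\bK^\pm$ and $\bE^\pm-1$ contain only positive, zero and negative levels respectively. The entries of the three factors are the \emph{Gauss coordinates}. The factors commute with $\pi(\rho)+\rho$, so the level $m$ part $\bF^\pm_m$ of $\bF^\pm$ has entries of height $-m$. In particular, only integer levels occur.

The middle factor is the image of the abelian part of the $R$-matrix \cite{GTLW,W2}. It is diagonal if the $\psi_i(z)$ have simple joint spectrum, and then we have the ordinary Gauss decomposition.

For a series $G(u)$ write $\ee_i[G(u+cz)]=\sum_{r\ge0}\pi(e_{i,r})\,c^r\partial_u^rG(u)/r!$. The first formula below is the Ding--Frenkel formula for an arbitrary auxiliary space.

\begin{prop}\label{DFprop}
Put $\bA_i^\pm=\ee_i[K^\pm_i(u+cz)]$. Then
\begin{gather}
\bF^\pm_1=\sum_{i\in I}\ee_i[F_i^\pm(u+cz)],\label{DF}\\
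[e_i,\bF^\pm]=\bF^\pm\bA^\pm_i-\pi(e_i)\bF^\pm .\label{zm}
\end{gather}
\end{prop}

These identities are forms of the intertwining properties of the triangular factor in \cite{GTLW}. We give a direct proof for both signs.

\begin{proof}
Omit the signs. By \eqref{T3},
\[
\bF^{-1}(\Theta-cr_+)\bF=\bK\bE(\Theta-cr_-)(\bK\bE)^{-1}.
\]
The right side contains no positive levels, so $[\Theta,\bF_1]=c\sum_i\pi(e_i)f_i$. The right side of \eqref{DF} solves the same equation, because
\[
[\Theta,\ee_i[p]]=\ee_i[(u+cz)p],\qquad[\ts,F_i^\pm(w)]=cf_i-wF_i^\pm(w).
\]
Thus the difference $Z$ of the two sides of \eqref{DF} satisfies $uZ+[c\pi(\ts)+\ts,Z]=0$. For the sign $+$, the highest power of $u$ in this equation shows that $Z=0$.

For the sign $-$, suppose $Z\ne0$. Take its lowest coefficient in $u$, divide by the largest possible power of $c$, and reduce modulo $c$. One of the entries is then a nonzero element of $U(\g[\tau^{\pm1}])$ of height $-1$ which commutes with $\rho\tau$. Its leading symbol lies in some $S^l(\g[\tau^{\pm1}])\subset\g^{\otimes l}[\tau_1^{\pm1},\dots,\tau_l^{\pm1}]$. On tensors whose factors have heights $k_1,\dots,k_l$, the element $\rho\tau$ acts as multiplication by $\sum_sk_s\tau_s$. This is injective when $\sum_sk_s=-1$, a contradiction. So \eqref{DF} holds.

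By \eqref{T2}, $\bF^{-1}(\pi(e_i)+e_i)\bF=\bK\bE(\pi(e_i)+e_i)(\bK\bE)^{-1}$. The left side has levels $\ge0$ and the right side has levels $\le1$. Hence both are equal to $e_i+\pi(e_i)+[e_i,\bF_1]$, which is $e_i+\bA_i$ by \eqref{DF} and \eqref{eF}. This is \eqref{zm}.
\end{proof}

\section{Completion and projections}\label{s4}

Let $Y_{\ge n}=\bigoplus_{k\ge n}Y_k$, and consider the $(\D,Y)$-bimodules $M_n=\D/\D Y_{\ge n}$. If $B$ is a homogeneous $\CC[c]$-basis of $Y$, then \eqref{fact} gives
\[
M_n=\bigoplus_{y\in B,\ \deg y<n}\big(\X^-/c^{\,n-\deg y}\X^-\big)\,y .
\]
It follows that $c^nM_n=0$, that $M_n$ is graded with all degrees less than $n$, and that $\bigcap_n\D Y_{\ge n}=0$. Moreover, an element of $M_{n+1}$ killed by $c$ has zero image in $M_n$. So, for any vector space $W$, multiplication by $c$ is injective on the inverse limit in the definition
\[
\M(W)=\Big(\varprojlim_n\,W\otimes M_n((u))\Big)[c^{-1}].
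\]
This is our space of normally ordered series with coefficients in $W$. The functor $\M$ is left exact. The ring $\D[[u]]$ acts on $\M(W)$ from the left and $\prod_kY_ku^{-k}$ acts from the right. Both rings embed in $\M(\CC)$.

For $x_\pm\in\X^\pm$ put
\begin{align*}
P_f^+(x_-x_+)&=\varepsilon(x_-)x_+,& P_f^-(x_-x_+)&=x_-\varepsilon(x_+),\\
P_e^+(x_+x_-)&=x_+\varepsilon(x_-),& P_e^-(x_+x_-)&=\varepsilon(x_+)x_- .
\end{align*}
By \eqref{fact} these maps are defined on all of $\D$. On the current Borel subalgebras they are the projections used in \cite{LP}. The maps $P_f^\pm$ descend to each $M_n$ and hence act on $\M(W)$. The maps $P_e^\pm$ act on the opposite completion, which is built from $\D/Y_{\ge n}\D$. The two completions are exchanged by $\omega$.

\begin{lemma}\label{vanish}
Let $x\in\M(W)$ satisfy $[\rho,x]=-mx$ with $m>0$, and $[e_i,x]=0$ for all $i$. Then $x=0$.
\end{lemma}

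\begin{proof}
After clearing powers of $c$ and taking coefficients, we may assume that $x\in M_n$. The adjoint action of $\g$ on $\D/c^n\D$ is locally finite, since this module has a finite filtration with quotients $U(\g[\tau^{\pm1}])$. So it is locally finite on $M_n$. In such a module the weights of vectors killed by all $e_i$ are dominant, and dominant weights have nonnegative height.
\end{proof}

Next we define products of currents at nearby points. For $\mathbf i=(i_1,\dots,i_m)\in I^m$ let
\begin{equation}\label{N}
N_{\mathbf i}(w_1,\dots,w_m)=\prod_{k<l}(w_k-w_l+cd_{i_ki_l})\;F_{i_1}(w_1)\cdots F_{i_m}(w_m).
\end{equation}
By \eqref{exch} this series is skew-symmetric in the pairs $(i_k,w_k)$. In its image in $M_n$ the exponents of $w_m$ are bounded below. By skew-symmetry the same holds for every variable. As $c^nM_n=0$, Taylor's formula allows the substitution $w_k=u+cz_k$, with result in $\CC[z_1,\dots,z_m]\otimes M_n((u))$. We set
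\begin{equation}\label{prod}
F_{i_1}(u+cz_1)\cdots F_{i_m}(u+cz_m)=\frac{N_{\mathbf i}(u+cz_1,\dots,u+cz_m)}{\prod_{k<l}c\,(z_k-z_l+d_{i_ki_l})}\ \in\ \M\big(\CC(z_1,\dots,z_m)\big).
\end{equation}
This is the usual analytic continuation of a normally ordered product.

For complex numbers $x_k$, the product $F_{i_1}(u+cx_1)\cdots F_{i_m}(u+cx_m)$ means the \emph{consecutive evaluation} of \eqref{prod}: first $z_1=x_1$, then $z_2=x_2$, and so on. It exists if no pole is met at any step. The same rule is used in the fusion procedure \cite{M}.

\section{Gauss coordinates as projections of composed currents}\label{s5}

\subsection{Arbitrary auxiliary space}

Let $\A_m$ be the space of families $s=(s_{\mathbf i}(z_1,\dots,z_m))_{\mathbf i\in I^m}$ of rational functions. The space $\bigoplus_{m\ge0}\A_m$ is an associative algebra under the shuffle product
\begin{equation}\label{shuffle}
(s*s')_{\mathbf i}(z)=\sum_{J\sqcup L=\{1,\dots,m\}}s_{\mathbf i_J}(z_J)\,s'_{\mathbf i_L}(z_L)\prod_{k\in L,\ l\in J,\ k<l}g_{i_ki_l}(z_k-z_l).
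\end{equation}
Here subsequences keep their order, and $|J|$, $|L|$ are the degrees of $s$, $s'$. For a polynomial $p$, let $\xi_i[p]\in\A_1$ have $i$-th component $p$ and other components zero. Let $\Sh=\bigoplus_m\Sh_m$ be the unital subalgebra generated by these elements. The next lemma is a form of the known shuffle realization, cf.\ \cite{E}. It is reproved in Appendix~\ref{ApA}.

\begin{lemma}\label{hom}
The assignment $\xi_i[p]\mapsto\ee_i[p]$ extends to a homomorphism $\pi\colon\Sh\to\End V$.
\end{lemma}

The products \eqref{prod} for all $\mathbf i\in I^m$ form one element $\FF_m\in\M(\A_m)$. We put $\FF_0=1$. The theorem below says that $\pi$ can be applied to $\FF_m$, so that the \emph{matrix of composed currents}
\[
\F(u)=\sum_{m\ge0}\pi(\FF_m)\in\M(\End V)
\]
is defined. The sum is finite. Let $\F^\omega(u)$ be the same matrix for the representation $\pi^\omega(y)=\pi(\omega y)^t$ on $V^*$, and put $\E(u)=\omega(\F^\omega(u))^t$.

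\begin{thm}\label{main}
Let $\g$ be any simple Lie algebra and $V$ any finite-dimensional module over its Yangian. Then $\FF_m\in\M(\Sh_m)$ for all $m$, and
\begin{equation}\label{RH}
\F(u)=\bF^-(u)^{-1}\,\bF^+(u),\qquad\E(u)=\bE^+(u)\,\bE^-(u)^{-1}.
\end{equation}
Consequently
\begin{equation}\label{proj}
P_f^+(\F)=\bF^+,\qquad P_f^-(\F)=(\bF^-)^{-1},\qquad P_e^+(\E)=\bE^+,\qquad P_e^-(\E)=(\bE^-)^{-1}.
\end{equation}
\end{thm}

We now compute $\F(u)$. Formulas for $\E(u)$ follow by applying $\omega$, which replaces each $F_i$ by $E_i$ and reverses products.

\begin{thm}\label{residue}
Let $v_0\in V$ satisfy $\ee_i[p]v_0=0$ and $\psi_i(z)v_0=\lambda_i(z)v_0$ for all $i$ and $p$. For $v=\pi(f_{j_N,r_N}\cdots f_{j_1,r_1})v_0$ one has
\begin{multline}\label{resf}
\F(u)\,v=\sum_{J\subset\{1,\dots,N\}}\Res\Bigg[\,\prod_{k=1}^Nz_k^{r_k}\ \prod_{k\in J}\Big(\lambda_{j_k}(z_k)\prod_{l=1}^{k-1}g_{j_kj_l}(z_k-z_l)\Big)\\
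\times\prod^{\longleftarrow}_{l\notin J}\ff_{j_l}(z_l)\,v_0\ \otimes\ \prod^{\longrightarrow}_{k\in J}F_{j_k}(u+cz_k)\Bigg].
\end{multline}
Indices increase in the direction of the arrows, and $\Res$ is the coefficient of $(z_1\cdots z_N)^{-1}$ in the expansion for $|z_N|\gg\dots\gg|z_1|\gg1$.
\end{thm}

An irreducible module is spanned by such vectors $v$. So \eqref{proj} and \eqref{resf} give all entries of its triangular Gauss factors, in every type including $E_8$. Derivatives of currents can occur. For example, for $\g=\mathfrak{sl}_2$, $\lambda(z)=(1+z^{-1})^2$ and $v=\pi(f)v_0$ we get $\F(u)v=v+v_0\otimes(2F(u)+cF'(u))$.

\subsection{Composed currents as single products}

Decompose $V=\bigoplus_aV_a$ into joint generalized eigenspaces of the $\psi_i(z)$. The tuples of eigenvalues $a=(a_i(z))_{i\in I}$ are the \emph{$\ell$-weights}. Call $a$ \emph{simple} if $\dim V_a=1$, and fix a basis vector in each such $V_a$. Matrix entries refer to this decomposition. The module is \emph{thin} if all its $\ell$-weights are simple.

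For $(j,x)\in I\times\CC$ put $\gamma_{j,x}=(g_{ij}(z-x))_{i\in I}$. We draw an \emph{arrow} $a\to b$ with \emph{label} $(j,x)$ if $a$ and $b=a\gamma_{j,x}$ are simple and the numbers $e_{ab}=\pi(e_j)_{ab}$ and $f_{ba}=\pi(f_j)_{ba}$ are nonzero.

For $s\in\Sh_m$, let $\partial_j(w)s$ be the family $\big(s_{(\mathbf i,j)}(z_1,\dots,z_{m-1},w)\big)_{\mathbf i\in I^{m-1}}$, expanded in $w^{-1}$. Its coefficients lie in $\Sh_{m-1}$, see \eqref{der}.

\begin{thm}\label{path}
{\rm(i)} Let $a_0\to a_1\to\dots\to a_m$ be a path with labels $(i_1,x_1),\dots,(i_m,x_m)$. Suppose that, for each $k$, the row $a_0$ of $\ff_{i_k}(z)$ has no pole at $x_k$. Then the following product exists and
\begin{equation}\label{pathf}
\F_{a_0a_m}(u)=e_{a_0a_1}\cdots e_{a_{m-1}a_m}\;F_{i_1}(u+cx_1)\cdots F_{i_m}(u+cx_m).
\end{equation}

{\rm(ii)} Let $V$ be irreducible and thin, let $b'\to b$ be an arrow with label $(j,x)$, and let the height of $a$ exceed that of $b$ by an integer $m\ge1$. Then
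\begin{equation}\label{recf}
\F_{ab}(u)=e_{b'b}\,\F_{ab'}(u)\,F_j(u+cx)+\frac{f_{aa'}}{f_{bb'}}\,\F_{a'b'}(u).
\end{equation}
Here $a'\to a$ is the arrow with label $(j,x)$, and the last term is omitted if there is no such arrow. The product $\F_{ab'}(u)F_j(u+cx)$ means the value at $w=x$ of $\pi(\partial_j(w)\FF_m)_{ab'}$, whose coefficients are rational in $w$ and regular at $x$.
\end{thm}

The hypothesis of (i) always holds when $a_0$ is the highest $\ell$-weight of an irreducible module. The recursion (ii) determines all entries for every irreducible thin module.

\begin{cor}\label{list}
Let $V$, as a $\g$-module, be a minuscule representation, the vector representation of $\mathfrak o_{2n+1}$, the $7$-dimensional representation of $G_2$, or the $26$-dimensional representation of $F_4$. Then $V$ is thin and \eqref{pathf} holds for every path. An off-diagonal entry $\F_{ab}(u)$ vanishes if there is no path from $a$ to $b$.
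\end{cor}

The minuscule representations include the vector representations of types $A$, $C$, $D$, the exterior powers in type $A$, the spinors, and the representations of dimensions $27$ and $56$ of $E_6$ and $E_7$.

For vector representations we recover \cite[Proposition 5.1]{LP}. Indeed, the $T$-operators used there satisfy \eqref{T2} and, after a rescaling and shift of the currents, \eqref{DF}. These two properties imply \eqref{zm}, which determines $\bF^\pm$ by Lemma~\ref{vanish}. The same applies to $\bE^\pm$.

The computation of the action on Bethe vectors begins with the right-upper Gauss coordinate of $\bF^+(u)$, which joins the highest and lowest weights \cite{LP}. We list it for the smallest module of each exceptional algebra. Write $j_k$ for the label $(j,k/2)$ and for the current $F_j(u+kc/2)$. Up to a nonzero scalar and a shift of $u$, the coordinate is the projection $P_f^+$ of the following product.
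\begin{itemize}
\item For $G_2$, with $\alpha_1$ short and $\dim V=7$:
\[
1_1\,2_4\,1_7\,1_5\,2_8\,1_{11}.
\]
\item For $F_4$, with $\alpha_3$, $\alpha_4$ short and $\dim V=26$:
\[
4_1\,3_2\,2_4\,3_6\,4_7\,1_6\,2_8\,3_{10}\,3_8\,2_{10}\,1_{12}\,4_{11}\,3_{12}\,2_{14}\,3_{16}\,4_{17}.
\]
\item For $E_6$, $E_7$, $E_8$, with $\dim V=27,\ 56,\ 249$ respectively:
\begin{align*}
\mathbf w_6&=3_3\,4_4\,5_5\,8_6\,6_6\,5_7\,7_7\,6_8\,4_8\,5_9\,8_{10}\,3_9\,4_{10}\,5_{11}\,6_{12}\,7_{13},\\
\mathbf w_7&=2_2\;\mathbf w_6\;2_{10}\,3_{11}\,4_{12}\,5_{13}\,6_{14}\,8_{14}\,5_{15}\,4_{16}\,3_{17}\,2_{18},\\
\mathbf w_8&=1_1\;\mathbf w_7\;1_{19}\,1_{11}\;\mathbf w_7'\;1_{29}.
\end{align*}
The $E_8$ diagram is the chain $1,\dots,7$ with node $8$ attached to node $5$. The nodes of $E_7$ and $E_6$ are $2,\dots,8$ and $3,\dots,8$. The word $\mathbf w_7'$ is $\mathbf w_7$ with every subscript increased by $10$.
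\end{itemize}

\section*{Conclusion}

The projection formulas of \cite{LP} hold for every simple Lie algebra and every finite-dimensional auxiliary space, and they follow from the factorization \eqref{RH}. The composed currents are single products under the hypothesis of Theorem~\ref{path}(i). For a general irreducible module they are the sums of residues \eqref{resf}, and we do not claim a single product for every entry in type $E_8$. The action of the $T$-operators on Bethe vectors in exceptional types and the trigonometric case are not treated here.

\appendix

\section{Proof of Theorem~\ref{main}}\label{ApA}

\subsection{Proof of Lemma~\ref{hom}}

The defining relations at $c=1$ give
\begin{gather}
\psi_j(w)\,\ee_i[p]=\ee_i[p(z)g_{ij}(z-w)]\,\psi_j(w),\qquad\psi_j(w)\,\ff_i[p]=\ff_i[p(z)g_{ij}(w-z)]\,\psi_j(w),\label{psi}\\
[\ee_i[p],\ff_j(w)]=\delta_{ij}\big(p(w)\psi_j(w)\big)_- .\label{ef}
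\end{gather}
All functions are expanded in $w^{-1}$, and $(\cdot)_-$ keeps the negative powers of $w$.

Let $s=\xi_{i_1}[p_1]*\dots*\xi_{i_m}[p_m]$. Sorting the terms of this product by the factor which receives the last variable, we find
\begin{equation}\label{der}
\partial_j(w)s=\sum_{k:\,i_k=j}p_k(w)\;\xi_{i_1}[p_1]*\dots*\xi_{i_{k-1}}[p_{k-1}]*\xi_{i_{k+1}}[\tilde p_{k+1}]*\dots*\xi_{i_m}[\tilde p_m],
\end{equation}
where $\tilde p_l(z)=p_l(z)g_{i_lj}(z-w)$.

Assume that $\pi$ is well defined on $\Sh_{m-1}$. Let $s$ be a linear combination of such monomials and let $X$ be the same combination of the matrices $\ee_{i_1}[p_1]\cdots\ee_{i_m}[p_m]$. By \eqref{psi}--\eqref{der},
\begin{equation}\label{key}
[X,\ff_j(w)]=\big(\pi(\partial_j(w)s)\,\psi_j(w)\big)_- .
\end{equation}
If $s=0$, then $X$ commutes with all $\pi(f_j)$. Since $X$ has positive level and $\End V$ is a finite-dimensional $\g$-module, this forces $X=0$. So $\pi$ is well defined on $\Sh_m$, and \eqref{key} holds with $X=\pi(s)$. It also holds for $m=0$ if we put $\partial_j(w)1=0$. \qed

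\subsection{The recursion for products of currents}

By \eqref{eF}, $[e_i,F_j(w)]=\delta_{ij}(K_i^+(w)-K_i^-(w))$. Apply this to \eqref{N}. The prefactor allows us to use \eqref{exch} to move $K_i^+(w_k)$ to the right end and $K_i^-(w_k)$ to the left end. Each exchange only changes the sign of $c$ in the corresponding linear factor. Thus $[e_i,N_{\mathbf i}]$ is a sum of terms $N_{\hat{\mathbf i}}K_i^+(w_k)$ and $K_i^-(w_k)N_{\hat{\mathbf i}}$ with polynomial coefficients, where the hat means that the $k$-th entry is deleted.

In $M_n$ each term has exponents bounded below. So we may substitute $w_l=u+cz_l$ and divide as in \eqref{prod}. This gives
\begin{multline*}
[e_i,(\FF_m)_{\mathbf i}(z)]=\sum_{k:\,i_k=i}\Big(\prod_{l>k}g_{i\,i_l}(z_k-z_l)\;(\FF_{m-1})_{\hat{\mathbf i}}(\hat z)\,K_i^+(u+cz_k)\\
-\prod_{l<k}g_{i_l\,i}(z_l-z_k)\;K_i^-(u+cz_k)\,(\FF_{m-1})_{\hat{\mathbf i}}(\hat z)\Big).
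\end{multline*}
By \eqref{shuffle} this is
\begin{equation}\label{recF}
[e_i,\FF_m]=\FF_{m-1}*\KK_i^+-\KK_i^-*\FF_{m-1},\qquad\KK^\pm_i=\sum_{r\ge0}\xi_i[z^r]\otimes\frac{c^r}{r!}\,\partial_u^rK_i^\pm(u).
\end{equation}
The last sum is finite modulo $c^n$.

Suppose that $\FF_{m-1}\in\M(\Sh_{m-1})$. Then the right side of \eqref{recF} lies in $\M(\Sh_m)$. Hence the image of $\FF_m$ in $\M(\A_m/\Sh_m)$ commutes with all $e_i$. It has height $-m$, so it vanishes by Lemma~\ref{vanish}. By left exactness $\FF_m\in\M(\Sh_m)$. The first assertion of the theorem follows by induction.

Applying $\pi$ to \eqref{recF}, we obtain for $\F_m=\pi(\FF_m)$
\begin{equation}\label{rec}
[e_i,\F_m]=\F_{m-1}\bA_i^+-\bA_i^-\F_{m-1},\qquad\F_0=1 .
\end{equation}

\subsection{The factorization}

Put $\mathcal G=(\bF^-)^{-1}\bF^+\in\M(\End V)$. By \eqref{zm},
\[
[e_i,(\bF^-)^{-1}]=(\bF^-)^{-1}\pi(e_i)-\bA_i^-(\bF^-)^{-1}.
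\]
Combine this with \eqref{zm} for $\bF^+$. The terms containing $\pi(e_i)$ cancel, and
\[
[e_i,\mathcal G]=\mathcal G\bA_i^+-\bA_i^-\mathcal G .
\]
So the level $m$ parts $\mathcal G_m$ satisfy \eqref{rec} as well. If $\F_{m-1}=\mathcal G_{m-1}$, then the entries of $\F_m-\mathcal G_m$ commute with all $e_i$ and have height $-m$. They vanish by Lemma~\ref{vanish}. This proves the first identity in \eqref{RH}.

The map $\Omega(X)=\omega(X)^t$ reverses products of matrices. It sends $\Theta$, $r_+$, $r_-$ for $\pi$ to $\Theta$, $r_-$, $r_+$ for $\pi^\omega$. Therefore
\[
\Omega(T^\pm)=\Omega(\bE^\pm)\,\Omega(\bK^\pm)\,\Omega(\bF^\pm)
\]
satisfies \eqref{T2} and \eqref{T3} for $\pi^\omega$, and this is its Gauss decomposition. It also satisfies \eqref{T1} with $\D$ in place of $\X^-$, which is all that the argument so far has used. Hence $\F^\omega=\Omega(\bE^-)^{-1}\Omega(\bE^+)$. This is the second identity in \eqref{RH}.

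Finally, by \eqref{T1} the coefficients of $\bF^\pm$, $\bE^\pm$ and their inverses lie in $\X^\pm$, and $\varepsilon$ sends each of these matrices to $1$. So the products in \eqref{RH} are already ordered, and \eqref{proj} follows from the definition of the projections. \qed

\section{Proofs of the explicit formulas}\label{ApB}

Since $\FF_m\in\M(\Sh_m)$, it is enough to prove each formula for an arbitrary $s\in\Sh$. That is, we replace $\F(u)$ by $\pi(s)$ and the product \eqref{prod} by $s_{\mathbf i}(z)$.

\subsection{Proof of Theorem~\ref{residue}}

We use induction on $N$. For $N=0$ only the degree zero part of $s$ acts on $v_0$, as required. By linearity, the induction hypothesis remains valid when $\prod_{k<N}z_k^{r_k}$ is replaced by any polynomial.

Write $v=\pi(f_{j,r})v'$ with $j=j_N$ and $r=r_N$. By \eqref{key},
\[
\pi(s)v=\pi(f_{j,r})\,\pi(s)v'+\big[z_N^{-1}\big]\ z_N^r\,\pi(\partial_j(z_N)s)\,\psi_j(z_N)v',
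\]
where $[z_N^{-1}]$ takes the coefficient of $z_N^{-1}$. The induction hypothesis turns the first term into the summands of \eqref{resf} with $N\notin J$.

By \eqref{psi}, the operator $\psi_j(z_N)$ acts on $v'$ by multiplying the polynomial $\prod_{k<N}z_k^{r_k}$ by $\lambda_j(z_N)\prod_{l<N}g_{jj_l}(z_N-z_l)$, expanded in $z_N^{-1}$. Apply the induction hypothesis to the coefficients of $\partial_j(z_N)s$. The second term then gives the summands with $N\in J$. \qed

\subsection{Proof of Theorem~\ref{path}}

\emph{Step 1: poles and $\ell$-weights.} This step is standard, cf.\ \cite{MY}. We have $\ff_j[p]=\sum_x\ff_j[p]_x$, where $\ff_j[p]_x=\Res_{z=x}p(z)\ff_j(z)$ depends on a finite jet of $p$ at $x$. Jets at different points can be prescribed independently, so \eqref{psi} holds for each summand. Hence conjugation by $\psi_i(w)$ acts triangularly on the operators $\ff_j[(z-x)^r]_x$, with diagonal entries $g_{ij}(w-x)$. Treating $\ee_j$ in the same way, we get
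\[
\ff_j[p]_x\,V_a\subset V_{a\gamma_{j,x}},\qquad\ee_j[p]_x\,V_a\subset V_{a/\gamma_{j,x}}.
\]
Let $b'\to b$ be an arrow with label $(j,x)$. Since $\pi(\ts)$ is scalar on $V_{b'}$ and $V_b$, the entry $\ff_j(w)_{bb'}$ has one simple pole, which must be $x$. The same holds for the raising operators. So
\[
\ff_j(w)_{bb'}=\frac{f_{bb'}}{w-x},\qquad\ee_j[p]_{b'b}=p(x)\,e_{b'b},
\]
and the rest of the column $b'$ of $\ff_j(w)$ is regular at $x$.

\emph{Step 2: the eigenvalue.} We claim that the eigenvalue $\mu(w)$ of $\psi_j(w)$ on $V_{b'}$ satisfies
\begin{equation}\label{mu}
\mu(w)=\frac{e_{b'b}f_{bb'}}{w-x}+O(1),\qquad w\to x .
\end{equation}
Let $\eta(p)$ be the block of $\ee_j[p]$ from $V_{b'}$ to $V_{b''}$, where $b''=b'/\gamma_{j,x}$. Since $\psi_j(w)=1+[\pi(e_j),\ff_j(w)]$, Step~1 reduces the claim to $\eta=0$.

By \eqref{rel},
\[
\big[\ee_j[zp],\ee_j[1]\big]-\big[\ee_j[p],\ee_j[z]\big]=d_{jj}\big(\ee_j[p]\,\ee_j[1]+\ee_j[1]\,\ee_j[p]\big).
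\]
Take the block from $V_b$ to $V_{b''}$. The equality $\gamma_{j,y}\gamma_{j,y'}=\gamma_{j,x}^2$ forces $y=y'=x$, so the only intermediate $\ell$-weight is $b'$. After division by $e_{b'b}$ we obtain
\[
\eta\big((z-x-d_{jj})(p(z)+p(x))\big)=0 .
\]
The map $p\mapsto p+p(x)$ is a bijection of $\CC[z]$. The block $\eta(p)$ depends only on a jet of $p$ at $x$, and $z-x-d_{jj}$ is invertible on such jets. Hence $\eta=0$.

\emph{Step 3: removing the last arrow.} Let $a$ be simple and put $\sigma(w)=\pi(\partial_j(w)s)_{ab'}$. By \eqref{key}, $\sigma(w)\mu(w)$ differs from $[\pi(s),\ff_j(w)]_{ab'}$ by a polynomial. So $\sigma$ is rational, and near $x$
\begin{equation}\label{pp}
\sigma(w)\mu(w)=\frac{\pi(s)_{ab}f_{bb'}}{w-x}-\big(\ff_j(w)\pi(s)\big)_{ab'}+O(1).
\end{equation}
If the row $a$ of $\ff_j(w)$ is regular at $x$, then \eqref{mu} and \eqref{pp} show that $\sigma$ is regular at $x$ and
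\begin{equation}\label{strip}
\pi(s)_{ab}=e_{b'b}\,\sigma(x).
\end{equation}

Now let $V$ be irreducible and thin. Then $\pi^\omega$ is irreducible with the same highest $\ell$-weight as $\pi$. So the two are isomorphic, and the isomorphism is diagonal. Thus $\pi(e_j)_{ab}\ne0$ if and only if $\pi(f_j)_{ba}\neq0$, and every nonzero entry of $\ee_j[p]$ or $\ff_j[p]$ comes from an arrow. The principal part of $(\ff_j(w)\pi(s))_{ab'}$ at $x$ is therefore $f_{aa'}\pi(s)_{a'b'}/(w-x)$, or zero if the arrow $a'\to a$ is absent. Again $\sigma$ is regular at $x$, and the residue of \eqref{pp} gives \eqref{recf}. This proves (ii).

\emph{Step 4: proof of} (i). We use induction on $m$, the case $m=0$ being trivial. Let $\mathcal O$ be the ring of rational functions of $z_1,\dots,z_{m-1}$ which admit consecutive evaluation at $x_1,\dots,x_{m-1}$. It contains the polynomials, and evaluation is a homomorphism on it.

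Let $s\in\Sh_m$, $\mathbf i=(i_1,\dots,i_m)$, $j=i_m$ and $w=z_m$. By \eqref{der} and the induction hypothesis, all coefficients of the expansion of $s_{\mathbf i}$ in $w^{-1}$ lie in $\mathcal O$. By \eqref{shuffle}, the function $s_{\mathbf i}\prod_{l<m}(z_l-w+d_{i_lj})$ is polynomial in $w$. Hence it lies in $\mathcal O[w]$. So the first $m-1$ evaluations of $s_{\mathbf i}$ exist and commute with the expansion in $w^{-1}$. The induction hypothesis now gives
\[
\pi(\partial_j(w)s)_{a_0a_{m-1}}=e_{a_0a_1}\cdots e_{a_{m-2}a_{m-1}}\;s_{\mathbf i}(x_1,\dots,x_{m-1},w).
\]
Apply Step~3 to $a=a_0$ and the arrow $a_{m-1}\to a_m$. The left side is regular at $w=x_m$ and the scalar factor is nonzero, so the last evaluation exists. Formula \eqref{strip} then gives \eqref{pathf}. \qed

\subsection{Proof of Corollary~\ref{list} and of the exceptional formulas}

The tuples $\gamma_{j,x}$ are multiplicatively independent. Indeed, taking divisors in $\prod\gamma_{j,x}^{n_{j,x}}=1$ gives
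\[
\sum_j\big(q^{d_{ij}}-q^{-d_{ij}}\big)\sum_xn_{j,x}\,q^x=0,\qquad i\in I,
\]
in the group ring of $\CC$, which is a domain. The determinant of this system is nonzero because $(d_{ij})$ is nondegenerate. Consequently the endpoints of a path determine its labels up to order.

Let $V$ be irreducible and thin. By Step~3, an off-diagonal entry $\pi(s)_{ab}$ vanishes if there is no path from $a$ to $b$. The hypothesis of Theorem~\ref{path}(i) can fail only if an arrow with one of the labels $(i_k,x_k)$ ends at $a_0$. Adding that arrow gives a path with a repeated label. So it remains to show that the listed modules are thin and have no such paths.

\emph{Minuscule modules.} These are thin, as their weights have multiplicity one. Two consecutive labels $(i,x)$, $(j,y)$ have $i\ne j$, because root strings contain at most two weights. Suppose that $\operatorname{Re}x\ge\operatorname{Re}y$. If $d_{ij}<0$, then $x-y-d_{ij}\neq0$, and \eqref{rel} with $r=s=0$ shows that the same endpoints are joined by a path with labels $(j,y)$, $(i,x)$. If $d_{ij}=0$, this follows from $[e_i,e_j]=0$. Hence the labels of any path can be sorted along a total order which refines the order of real parts. Equal labels would become consecutive, which is impossible.

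\emph{Explicit paths.} We claim that, up to a common shift, the words in Section~\ref{s5} are the labels of paths from the highest to the lowest $\ell$-weight. For the vector representation of $\mathfrak o_{2n+1}$, with $\alpha_n$ short, the corresponding word is
\[
1_2\,2_4\cdots n_{2n}\;n_{2n-2}\,(n-1)_{2n}\cdots1_{4n-4}.
\]
Let $\mathsf Y_{j,k}$ be the tuple with $j$-th component $(2z-k+d_{jj})/(2z-k-d_{jj})$ and other components $1$. The highest $\ell$-weight is $\mathsf Y_{j,k-d_{jj}}$, where $j_k$ is the first letter. In type $E_8$ we have $V=\g\oplus\CC$ as a $\g$-module \cite{CP2}.

Each step with node $j$ lies in an $\alpha_j$-string of two or three weights whose ends have multiplicity one. On such a string the rank one Yangian of the node $j$ has exactly one nontrivial composition factor. By the representation theory of $Y(\mathfrak{sl}_2)$ \cite{CP1}, the $j$-th component of the top $\ell$-weight determines this factor and its arrows. Three cases occur, with $d_{jj}=1$ in the last two:
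\begin{itemize}
\item $\mathsf Y_{j,k}$ gives a doublet, with the arrow $j_{k+d_{jj}}$;
\item $\mathsf Y_{j,k}\mathsf Y_{j,k+2}$ gives a triplet, with the path $j_{k+3}\,j_{k+1}$;
\item $\mathsf Y_{1,10}\mathsf Y_{1,18}$, in type $E_8$, gives a product of two doublets, containing the path $1_{19}\,1_{11}$.
\end{itemize}
In the last two cases the middle $\ell$-weight is simple in $V$. Indeed, its $j$-th component occurs once in this factor and differs from $1$, while $\psi_j=1$ on the trivial factors. Multiplying the highest $\ell$-weight successively by the tuples $\gamma_{j,k/2}$ and applying these three rules yields the stated words. For $G_2$, for example, the successive $\ell$-weights are
\[
\mathsf Y_{1,0},\ \ \mathsf Y_{1,2}^{-1}\mathsf Y_{2,1},\ \ \mathsf Y_{1,4}\mathsf Y_{1,6}\mathsf Y_{2,7}^{-1},\ \ \mathsf Y_{1,4}\mathsf Y_{1,8}^{-1},\ \ \mathsf Y_{1,6}^{-1}\mathsf Y_{1,8}^{-1}\mathsf Y_{2,5},\ \ \mathsf Y_{1,10}\mathsf Y_{2,11}^{-1},\ \ \mathsf Y_{1,12}^{-1}.
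\]
For $F_4$ all steps are doublets except for one triplet, which starts at $\mathsf Y_{2,10}^{-1}\mathsf Y_{3,7}\mathsf Y_{3,9}\mathsf Y_{4,8}^{-1}$, and the path ends at $\mathsf Y_{4,18}^{-1}$. For $E_8$ the only exception starts at $\mathsf Y_{1,10}\mathsf Y_{1,18}\mathsf Y_{2,19}^{-1}$, and the path ends at $\mathsf Y_{1,30}^{-1}$.

These paths start at the highest $\ell$-weight, so Theorem~\ref{path}(i) and \eqref{proj} give the formulas for the right-upper Gauss coordinates.

\emph{Types $B_n$, $G_2$, $F_4$.} The only multiple weight is the zero weight for $F_4$. It has multiplicity two and carries a simple $\ell$-weight, so all three modules are thin. By irreducibility every path extends to a path from the highest to the lowest $\ell$-weight. Its labels are then those of the word above, up to order, and these are pairwise distinct. \qed

\end{document}
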